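\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HA}{\mathcal H_A}
\newcommand{\HB}{\mathcal H_B}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[1]{|#1\rangle\!\langle #1|}

\begin{document}

\title[Weakly Chordal Graphs and Product States]{Weakly Chordal Graphs, Product Bases, and Distinguishability of Quantum Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs, Mintah, Nathanson and Pereira showed that a graph is chordal exactly when every set of bipartite product states described by it can be distinguished by one-way local operations and classical communication (LOCC). We carry this characterization beyond LOCC. We prove that a graph is weakly chordal exactly when every set of product states described by it extends to an orthonormal product basis. We also prove that the weakly chordal graphs form the largest class, closed under duplication of vertices, that guarantees distinguishability by separable measurements. As applications, any seven orthogonal bipartite product states can be distinguished by a separable measurement, which is best possible, and $n$ states with a weakly chordal graph can be distinguished by LOCC from $\lceil\log_{3/2}n\rceil$ copies.
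\end{abstract}

\maketitle

\section{Introduction}

Two separated parties who share a quantum system are often limited to local operations and classical communication (LOCC). Under this restriction even orthogonal product states can be impossible to tell apart \cite{domino}. A standard relaxation allows all separable measurements. The simplest of these is measurement in an orthonormal product basis, and it distinguishes any set of product states that can be completed to such a basis. Completion is not always possible, as unextendible product bases show \cite{upb,dmsst}, and some of these defeat every separable measurement \cite{bcjrwy}.

One would like to read such properties from the pattern of local orthogonalities alone. Building on \cite{kmnp20}, Kribs, Mintah, Nathanson and Pereira \cite[Theorem 2]{kmnp} proved that a graph $G$ is chordal if and only if every set of product states with $G_A\le G\le\overline{G_B}$ is distinguishable by one-way LOCC with Alice going first. They asked which other graph families can be characterized by quantum operations. Kim, Kribs, Nathanson, Pereira and Plosker \cite{kknpp} recently showed that the split graphs correspond in this way to product measurements. They also introduced the class $\mathcal G$ of graphs that guarantee distinguishability by finitely many rounds of two-way LOCC, derived closure properties, and found graphs inside and outside it. An LOCC protocol yields a completion, possibly after enlarging the local spaces \cite{upb,dmsst}, but this route is closed for graphs outside $\mathcal G$. Orthogonality graphs have also been used to construct unextendible product bases and, together with spanning conditions, to test for them \cite{al,dmsst,shi}.

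Here we determine exactly which graphs guarantee a completion. They are Hayward's weakly chordal graphs \cite{hayward}, and the completion never needs extra dimensions. The same class is the largest one that guarantees distinguishability by separable measurements and is closed under duplicating vertices. It strictly contains $\mathcal G$, and hence the chordal graphs, so the proof cannot come from an LOCC protocol for the states. We instead cut the space along the neighborhood of a vertex and add auxiliary product subspaces on both sides of the cut. This gives two weakly chordal problems of smaller dimension whose solutions fit together. Among the consequences are a forbidden-subgraph theorem for unextendible product bases, and the fact that the smallest set of orthogonal bipartite product states that no separable measurement distinguishes has exactly eight members.

Section~2 fixes the terminology. Section~3 proves the completion theorem and the characterization, and Section~4 returns to LOCC. Each of these two sections ends with a subsection that illustrates its results.

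\section{Preliminaries}

All Hilbert spaces are complex and finite-dimensional. Alice holds $\HA$ and Bob holds $\HB$. We write $P(W)$ for the orthogonal projection onto a subspace $W$, and $\oplus$ always denotes an orthogonal sum. A \emph{product subspace} has the form $A\ot B$, and the projection onto it is a \emph{product projection}.

A positive operator is \emph{separable} if it is a sum of operators $\kb{\varphi}$ with each $\varphi$ a product vector. Compression to a product subspace preserves separability. A measurement is separable if all its operators are, and every LOCC measurement is separable. To \emph{distinguish} states always means to identify them with certainty. An orthonormal set of product states is \emph{completable} if it is contained in an orthonormal product basis of $\HA\ot\HB$. It is an \emph{unextendible product basis} if it does not span the space and no nonzero product vector is orthogonal to it.

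Graphs $G=(V,E)$ are finite and simple, $\overline G$ is the complement, and $G\le G'$ means that $G$ is a subgraph of $G'$. We write $N(x)$ for the set of neighbors of $x$, $N[x]=N(x)\cup\{x\}$, and $N[K]=\bigcup_{x\in K}N[x]$. Two vertex sets are \emph{complete} to each other if they are disjoint and all edges between them are present. They are \emph{anticomplete} if they are disjoint and no such edge is present, and they \emph{touch} if they are not anticomplete. A nonempty set is \emph{connected} if it induces a connected subgraph of $G$, and \emph{anticonnected} if it does so in $\overline G$. A vertex $z$ of a connected set $Z$ is a \emph{non-cut vertex} if $Z\setminus\{z\}$ is connected. If $|Z|\ge2$, any two vertices at maximum distance in $Z$ are non-cut vertices.

\begin{defn}
A \emph{long hole} is an induced cycle with at least five vertices. A \emph{long antihole} of $G$ is a long hole of $\overline G$. A graph is \emph{weakly chordal} if it has neither.
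\end{defn}

This class is closed under complements and induced subgraphs, and it contains the chordal graphs. Note that an antihole on five vertices is also a hole.

A \emph{blow-up} of $G$ replaces each vertex by a nonempty clique or independent set of copies, with copies of different vertices adjacent exactly when the originals are. No two vertices of a long hole or antihole have the same neighbors among its remaining vertices. Hence blow-ups of weakly chordal graphs are weakly chordal.

For product states $\psi_v=a_v\ot b_v$, $v\in V$, the graph $G_A$ joins distinct $u,v$ when $a_u\not\perp a_v$, and $G_B$ is defined likewise from the $b_v$ \cite{kmnp}. Our induction needs a version for subspaces.

\begin{defn}
A \emph{$G$-system} in $\HA\ot\HB$ is a family of subspaces $A_v\subseteq\HA$, $B_v\subseteq\HB$, $v\in V$, such that for distinct $u,v$,
\[
A_u\perp A_v\ \text{ if } u\not\sim v,\qquad B_u\perp B_v\ \text{ if } u\sim v .
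\]
For $X\subseteq V$ we put $A_X=\sum_{v\in X}A_v$ and $B_X=\sum_{v\in X}B_v$. A \emph{$G$-set} is a set of product states with $G_A\le G\le\overline{G_B}$. We regard it as the $G$-system $A_v=\C a_v$, $B_v=\C b_v$.
\end{defn}

Every orthonormal set of product states is a $G_A$-set. Exchanging the parties turns a $G$-system into a $\overline G$-system, and ``by symmetry'' will refer to this exchange.

\section{Product Subspaces and Weakly Chordal Graphs}

We isolate the property that allows the space to be cut.

\begin{defn}
A pair $(Y,S)$ of disjoint vertex sets is \emph{admissible} if, for every connected $Z\subseteq Y$ and every anticonnected $T\subseteq S$, some vertex of $Z$ is complete to $T$ or some vertex of $T$ is anticomplete to $Z$.
\end{defn}

The next two lemmas are known graph theory. The first is a form of Hayward's theorem on minimal cutsets \cite{hayward}, and the second is due to Cameron and Hell \cite{ch}. We include short proofs.

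\begin{lem}\label{admissible}
If $G$ is weakly chordal and $x\in V$, then $(V\setminus N[x],N(x))$ is admissible.
\end{lem}

\begin{proof}
Take a counterexample $(Z,T)$ with $|Z|+|T|$ minimal. Every vertex of $T$ has a neighbor in $Z$ and no vertex of $Z$ is complete to $T$, so $|Z|\ge2$. Let $z$ be a non-cut vertex of $Z$. By minimality, some $t\in T$ is anticomplete to $Z\setminus\{z\}$, so its only neighbor in $Z$ is $z$.

Let $z'$ be a second non-cut vertex, with corresponding vertex $t'\neq t$, and let $Q$ be an induced path from $z$ to $z'$ in $Z$. If $t\not\sim t'$, then $x,t,Q,t'$ form a long hole. So $t\sim t'$. Then $t,Q,t'$ form an induced cycle, which forces $z\sim z'$.

Thus any two non-cut vertices of $Z$ are adjacent. It follows that $Z$ is a clique, and we have also found an edge in $T$. The same argument in $\overline G$, with the roles of $Z$ and $T$ exchanged, shows that $T$ is independent. This is a contradiction.
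\end{proof}

\begin{lem}\label{touch}
Let $Z_1,\dots,Z_m$ be connected sets in a weakly chordal graph $G$, with repetitions allowed. The graph on $\{1,\dots,m\}$ that joins distinct $p,q$ when $Z_p$ and $Z_q$ touch is weakly chordal.
\end{lem}

\begin{proof}
We first claim that if $u,w$ are equal or adjacent, then adding a vertex $z$ with neighborhood $N[u]\cup N[w]$ preserves weak chordality.

Suppose $z,p_1,\dots,p_k$ is a long hole. Then $p_2,\dots,p_{k-1}$ lie outside $N[u]\cup N[w]$. So $p_1$ and $p_k$ differ from $u,w$, and each has a neighbor in $\{u,w\}$. Replacing $z$ by $u$, by $w$, or by the edge $uw$ gives a long hole of $G$.

Suppose next that $z,q_1,\dots,q_k$ is a long antihole. We may assume $k\ge5$. For the rest of this paragraph adjacency refers to $\overline G$, in which $q_1,\dots,q_k$ is an induced path. Both $u$ and $w$ are adjacent to $q_1$ and to $q_k$, so neither lies on the path. No interior vertex of the path is adjacent to both $u$ and $w$. Each of $u,w$ is adjacent to $q_2$ or $q_3$, since otherwise it would close a long hole with an initial segment of the path. Hence $u\neq w$, and we may assume that $u$ is adjacent to $q_2$ and $w$ to $q_3$. Now $u,q_2,q_3,w,q_k$ is a long hole of $\overline G$. This proves the claim.

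Start with $G$, which is the touching graph of the singletons, and add all other connected sets in order of size. Such a set is $Z=Z'\cup\{u\}$ with $Z'$ connected and $u\notin Z'$. Here $Z'$ touches $\{u\}$, and a set touches $Z$ exactly when it touches $Z'$ or $\{u\}$. So each step is an instance of the claim. Repeating a set is the case $u=w$ of the claim. The required graph is an induced subgraph of the result.
\end{proof}

The following decomposition connects admissibility with the geometry of the states.

\begin{lem}\label{split}
Let $(A_v,B_v)$ be a $G$-system and let $(Y,S)$ be admissible. There is an orthogonal decomposition
\begin{equation}\label{decomp}
A_Y\ot B_S=\bigoplus_{i\in\mathcal I}\bigl(C_i\ot B_{T_i}\bigr)\ \oplus\ \bigoplus_{j\in\mathcal J}\bigl(A_{Z_j}\ot D_j\bigr),
\end{equation}
with anticonnected sets $T_i\subseteq S$, connected sets $Z_j\subseteq Y$, and possibly zero subspaces $C_i\subseteq A_Y$, $D_j\subseteq B_S$, such that:
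\begin{enumerate}
\item[(a)] $C_i\perp A_y$ if $y\in Y$ is not complete to $T_i$, and $C_i\perp C_{i'}$ if $i\ne i'$ and $T_i$ is not complete to $T_{i'}$.
\item[(b)] $D_j\perp B_s$ if $s\in S$ is not anticomplete to $Z_j$, and $D_j\perp D_{j'}$ if $j\ne j'$ and $Z_j$ is not anticomplete to $Z_{j'}$.
\item[(c)] The measurement of $A_Y\ot B_S$ defined by \eqref{decomp} can be carried out by finitely many local projective measurements and classical communication.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|Y|+|S|$, noting that admissibility passes to subsets. If $Y$ or $S$ is empty, the space is zero and we take no summands.

Suppose $Y$ is the union of two nonempty anticomplete sets $Y_1,Y_2$. Then $A_Y=A_{Y_1}\oplus A_{Y_2}$, and we combine the decompositions for $(Y_1,S)$ and $(Y_2,S)$. The new instances of (a) hold because $A_{Y_1}\perp A_{Y_2}$. There are no new instances of (b), because sets $Z_j$ from different halves are anticomplete. For (c), Alice first measures $\{A_{Y_1},A_{Y_2}\}$. The case in which $S$ is not anticonnected follows by symmetry.

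Now let $Y$ be connected and $S$ anticonnected. By admissibility and symmetry, we may assume that some $y_0\in Y$ is complete to $S$. Put $Y'=Y\setminus\{y_0\}$ and write $A_Y=C_0\oplus A_{Y'}$. To the decomposition for $(Y',S)$ we add the summand $C_0\ot B_{T_0}$ with $T_0=S$. The vertex $y_0$ is complete to every $T_i$, so (a) requires nothing of it. The space $C_0$ is orthogonal to $A_{Y'}$, which contains $A_y$ for every $y\in Y'$ and every earlier $C_i$. So (a) holds, and (b) is unchanged. For (c), Alice first measures $\{C_0,A_{Y'}\}$.
\end{proof}

\begin{thm}\label{completion}
Let $G$ be weakly chordal. For every $G$-system in $\HA\ot\HB$, the orthogonal complement of $\bigoplus_v A_v\ot B_v$ is an orthogonal sum of product subspaces.
\end{thm}

\begin{proof}
Put $P_v=P(A_v\ot B_v)$. Projections that sum to a projection are mutually orthogonal, so it suffices to write $I-\sum_vP_v$ as a sum of product projections. We use induction on $\dim\HA+\dim\HB$, for all weakly chordal graphs at once.

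If every $P_v$ is zero, there is nothing to prove. Otherwise choose $x$ with $P_x\ne0$, and put $Y=V\setminus N[x]$ and $S=N(x)$. Then $A_x\perp A_Y$ and $B_x\perp B_S$, so
\[
\dim A_Y<\dim\HA,\qquad \dim B_S<\dim\HB .
\]
By Lemma~\ref{admissible} we have a decomposition \eqref{decomp}. Let $\Gamma$ and $\Delta$ be the projections onto its first and second groups of summands, so that
\begin{equation}\label{e0}
P(A_Y\ot B_S)=\Gamma+\Delta .
\end{equation}

For $y\in Y$ put $T_y=\{y\}$ and $C_y=A_y$. Define a graph $G'$ on the disjoint union of $Y$ and $\mathcal I$ by joining $p$ and $q$ when $T_p$ is complete to $T_q$ in $G$. The sets $T_p$ are connected in $\overline G$, and $\overline{G'}$ is their touching graph there. By Lemma~\ref{touch}, $G'$ is weakly chordal.

If $p,q$ are adjacent in $G'$, then $B_{T_p}\perp B_{T_q}$. If they are distinct and nonadjacent, then $C_p\perp C_q$, by the definition of a $G$-system when $p,q\in Y$ and by Lemma~\ref{split}(a) otherwise. Thus $(C_p,B_{T_p})$ is a $G'$-system in $A_Y\ot\HB$. The induction hypothesis gives
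\begin{equation}\label{e1}
P(A_Y\ot\HB)=\sum_{y\in Y}P_y+\Gamma+R_1,
\end{equation}
where $R_1$ is a sum of product projections. By symmetry, using Lemma~\ref{split}(b),
\begin{equation}\label{e2}
P(\HA\ot B_S)=\sum_{s\in S}P_s+\Delta+R_2,
\end{equation}
where $R_2$ is also such a sum. Finally, $A_x\ot B_x\subseteq A_Y^\perp\ot B_S^\perp$, so
\begin{equation}\label{e3}
P(A_Y^\perp\ot B_S^\perp)=P_x+R_0,
\end{equation}
where $R_0$ is a sum of two product projections. Substitute \eqref{e0}--\eqref{e3} into the identity
\[
I=P(A_Y^\perp\ot B_S^\perp)+P(A_Y\ot\HB)+P(\HA\ot B_S)-P(A_Y\ot B_S).
\]
The auxiliary terms $\Gamma$ and $\Delta$ cancel, leaving $I=\sum_{v}P_v+R_0+R_1+R_2$.
\end{proof}

For the converse we need an unextendible product basis on each long cycle. Bases of this size, built from vectors in general position, are known \cite{al,dmsst}. We give explicit vectors.

\begin{lem}\label{cycle}
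Let $n\ge5$, and let $G$ be the cycle on $\Z_n$. There is a $G$-set $\{a_j\ot b_j\}$ in $\C^{n-2}\ot\C^3$ in which any $n-2$ of the $a_j$, and any three of the $b_j$, are linearly independent. It is an unextendible product basis.
\end{lem}

\begin{proof}
Let $W$ be the adjacency matrix of the cycle, with the sign changed on the edge $\{n-1,0\}$. For each $\zeta$ with $\zeta^n=-1$, the vector $(\zeta^j)_{0\le j<n}$ is an eigenvector with eigenvalue $\zeta+\zeta^{-1}$. So $M=2\cos(\pi/n)I-W$ is positive semidefinite of rank $n-2$. Its kernel consists of the vectors $(ce^{i\pi j/n}+c'e^{-i\pi j/n})_j$, and a nonzero vector of this form has at most one zero entry. Take $a_j\in\C^{n-2}$ with Gram matrix $M$. Every nontrivial linear relation among them involves at least $n-1$ vectors.

Let $k=\lfloor(n-1)/2\rfloor$ and $\theta=2\pi k/n$, so that $\cos\theta<0$. Put $\rho=1$ for odd $n$ and $\rho=2$ for even $n$, and define
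\[
z_j=\rho^{(-1)^j}e^{ij\theta},\qquad b_j=\bigl(1,\ \sqrt{-2\cos\theta}\,z_j,\ z_j^2\bigr).
\]
Since $\overline{z_j}z_{j+1}=e^{i\theta}$, we have $\langle b_j|b_{j+1}\rangle=1-2e^{i\theta}\cos\theta+e^{2i\theta}=0$. The $z_j$ are distinct. For odd $n$ this follows from $\gcd(k,n)=1$. For even $n$, $z_j=z_l$ forces $j-l=2m$ with $0\equiv2mk\equiv-2m\pmod n$. So any three $b_j$ are independent, by the Vandermonde determinant.

Normalize all the vectors. A nonzero product vector is orthogonal to at most $(n-3)+2<n$ of the states, and $n<3(n-2)$. This gives the last assertion.
\end{proof}

The two directions combine to give the main result of the paper.

\begin{thm}\label{main}
For a graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is weakly chordal.
\item Every set of product states with $G_A\le G\le\overline{G_B}$ is completable.
\item For every such set $\{\psi_v\}$, the projection $I-\sum_v\kb{\psi_v}$ is separable.
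\item For every blow-up $G'$ of $G$, every set of product states with $G_A\le G'\le\overline{G_B}$ is distinguishable by a separable measurement.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{completion} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. For (1)$\Rightarrow$(4), the blow-up is weakly chordal, so we may complete the set and measure in the resulting basis.

Suppose (1) fails. By symmetry we may assume that $G$ has a long hole, which we label by $\Z_n$. Let $a_j,b_j$ be as in Lemma~\ref{cycle} and put $\mathcal K=\C^{n-2}\ot\C^3$. In both constructions below, each vertex outside the hole receives a new basis vector on each side, orthogonal to all other vectors used. This respects all required orthogonalities.

Give the hole the states $a_j\ot b_j$. The compression to $\mathcal K$ of the projection in (3) is nonzero, and its range contains no nonzero product vector. So it is not separable, and (3) fails.

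To refute (4), let $G'$ replace each vertex of the hole by three independent copies. Enlarge Alice's space $\C^{n-2}$ by orthonormal vectors $e_j$, $j\in\Z_n$, and put $A_j=\operatorname{span}\{a_j,e_{j-1},e_j\}$. With $\omega=e^{2\pi i/3}$, define
\[
a_{j,r}=\tfrac1{\sqrt3}\bigl(a_j+\omega^re_{j-1}+\omega^{2r}e_j\bigr),\qquad \psi_{j,r}=a_{j,r}\ot b_j\qquad(r=0,1,2).
\]
For fixed $j$ the $a_{j,r}$ form an orthonormal basis of $A_j$, and $A_j\perp A_l$ for distinct nonadjacent $j,l$. So we obtain a $G'$-set.

Suppose a separable measurement distinguishes it. Compressing to $(\C^{n-2}\oplus\C^n)\ot\C^3$ and refining the outcomes, we get $I=\sum_k\kb{\varphi_k}$, where each $\varphi_k$ is a product vector that is orthogonal to all but at most one of the $\psi_{j,r}$.

We claim that if $\varphi_k=\alpha\ot\beta$ is not orthogonal to $\psi_{j,r}$, then it is a multiple of $\psi_{j,r}$. Since $\beta\not\perp b_j$, the projection of $\alpha$ onto $A_j$ is a nonzero multiple of $a_{j,r}$. So $\alpha$ is orthogonal to neither $e_{j-1}\in A_{j-1}$ nor $e_j\in A_{j+1}$. As $\varphi_k$ is orthogonal to all copies of $j\pm1$, this forces $\beta\perp b_{j\pm1}$. Hence $\beta$ is a multiple of $b_j$. For $l\notin\{j-1,j,j+1\}$ we have $b_l\not\perp b_j$, since the plane $b_j^\perp$ cannot contain three independent vectors. Therefore $\alpha\perp A_l$ for all such $l$. These $A_l$ contain $n-3$ independent vectors $a_l$ and every $e_m$ with $m\ne j-1,j$, so they span $A_j^\perp$. Thus $\alpha\in A_j$, and the claim follows.

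Choose a nonzero $\chi\in\mathcal K$ orthogonal to all $a_j\ot b_j$. It is orthogonal to every $\psi_{j,r}$. Some $\varphi_k$ is not orthogonal to $\chi$, and so is not a multiple of any $\psi_{j,r}$. By the claim, this $\varphi_k$ is orthogonal to all $\psi_{j,r}$, and hence to all $a_j\ot b_j$. Its projection onto $\mathcal K$ is then a nonzero product vector orthogonal to all $a_j\ot b_j$, contrary to Lemma~\ref{cycle}.
\end{proof}

\begin{rmk}
Theorem~\ref{main} remains true if we require equalities $G_A=G=\overline{G_B}$, and likewise for $G'$. Choose vectors $a'_v,b'_v$ whose non-orthogonality graphs are exactly $G$ and $\overline G$. Replace the vectors in a counterexample by $a_v\oplus\varepsilon a'_v$ and $b_v\oplus\varepsilon b'_v$, normalized. The equalities hold for all small $\varepsilon>0$. Separable measurements with a fixed number of outcomes on a fixed space form a compact set. So if the conclusion of (3) or (4) held along a sequence $\varepsilon\to0$, it would hold at $\varepsilon=0$, and compression would give a contradiction.
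\end{rmk}

\begin{rmk}
The proof of Theorem~\ref{completion} finds a completion with a number of exact linear algebra operations polynomial in $d_A=\dim\HA$ and $d_B=\dim\HB$. Discard zero product subspaces, so that each recursive call involves at most $d_Ad_B$ of them. Skip any call whose subspaces already fill its space. Since $\operatorname{rank}R_1+\operatorname{rank}R_2\le\operatorname{rank}(I-\sum_vP_v)$, at most $d_Ad_B$ calls remain at each of at most $d_A+d_B$ levels. Lemma~\ref{split} also takes polynomially many steps, because the pairs treated at one level of its recursion define disjoint subsets of $Y\times S$.
\end{rmk}

\subsection{Applications and Examples}

We first follow the construction in a small case.

\begin{exa}\label{dominoex}
Write $\ket{0\pm1}$ for $\ket0\pm\ket1$, and so on. In $\C^3\ot\C^3$ take the unnormalized states
\[
\psi_x=\ket0\ket{0+1},\quad \psi_s=\ket{0+1}\ket2,\quad \psi_y=\ket{1+2}\ket0,\quad \psi_{y'}=\ket2\ket{1+2}.
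\]
Their graph is the path $x,s,y,y'$. Here $A_Y=\operatorname{span}\{\ket1,\ket2\}$ and $B_S=\C\ket2$. In Lemma~\ref{split}, removing $y$ produces the summand spanned by $\ket1\ket2$, and removing $s$ then produces the one spanned by $\ket2\ket2$.

In $A_Y\ot\C^3$, the states $\psi_y,\psi_{y'},\ket1\ket2$ are completed by $\ket{1-2}\ket0$, $\ket2\ket{1-2}$ and $\ket1\ket1$. In $\C^3\ot B_S$, the states $\psi_s,\ket2\ket2$ are completed by $\ket{0-1}\ket2$. The term $R_0$ contributes $\ket0\ket{0-1}$. After the two auxiliary states are dropped, we are left with the nine domino states of \cite{domino}.
\end{exa}

Read in the contrapositive, Theorem~\ref{completion} restricts the graphs of all uncompletable sets, in every dimension.

\begin{cor}
If an orthonormal set of bipartite product states is not completable, then every graph $G$ with $G_A\le G\le\overline{G_B}$ has a long hole or a long antihole. This applies in particular to every bipartite unextendible product basis.
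\end{cor}

Cohen \cite[Theorem 5]{cohen} observed that a set is distinguishable by a separable measurement if it becomes completable when one state is removed; see also \cite{dmsst}. This lets us go one vertex beyond weak chordality.

\begin{cor}\label{apex}
If $G-w$ is weakly chordal for some vertex $w$, then every $G$-set is distinguishable by a separable measurement.
\end{cor}

\begin{proof}
Use the operators $\kb{\psi_v}$ for $v\ne w$, and $I-\sum_{v\ne w}\kb{\psi_v}$ for $w$. The last one is separable by Theorem~\ref{main}.
\end{proof}

The corollary applies to every cycle, so the blow-ups in Theorem~\ref{main}(4) cannot be omitted. It also applies to all small graphs.

\begin{lem}\label{seven}
Every nonempty graph with at most seven vertices has a vertex whose deletion leaves a weakly chordal graph.
\end{lem}

\begin{proof}
By adding isolated vertices we may assume that $G$ has exactly seven. Suppose every vertex is avoided by some long hole or antihole.

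If $G$ has no hole of length five, then each $G-w$ is a six-cycle or its complement, and so is regular. After complementing if necessary, some $G-w$ is a six-cycle. For $w'$ on this cycle, regularity of $G-w'$ forces $w$ to be adjacent to both cycle neighbors of $w'$ and to none of the three cycle vertices farther from $w'$. This cannot hold for every $w'$.

So let $C$ be a hole with vertex set $\Z_5$, and let $u,v$ be the other vertices. After complementing and relabeling if necessary, $u\sim v$. Let $U$ and $W$ be the sets of neighbors of $u$ and $v$ on $C$. A long hole or antihole $D$ avoiding $i\in\Z_5$ is of one of three kinds.
\begin{enumerate}
\item[(i)] $D$ contains just one of $u,v$. Then $U\setminus\{i\}$ or $W\setminus\{i\}$ equals $\{i-1,i+1\}$.
\item[(ii)] $D=G-i$. Deleting two adjacent vertices from a six-vertex antihole leaves a set that is not anticonnected, whereas $C-i$ is anticonnected. So $D$ is a hole, and $(U\cup W)\setminus\{i\}=\{i-1,i+1\}$.
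\item[(iii)] $D$ is a five-vertex hole containing $u$ and $v$. Its other vertices form a path $j-1,j,j+1$ of $C$, with $j\notin U\cup W$, $j\pm1\in U\cup W$ and $i\in\{j+2,j+3\}$. Call such a $j$ a \emph{center}.
\end{enumerate}
For a fixed $X\subseteq\Z_5$, the equation $X\setminus\{i\}=\{i-1,i+1\}$ has at most one solution $i$. So (i) and (ii) account for at most three values of $i$, and there is a center, say $0$. Since $0\notin U\cup W$, only (iii) is possible for $i=1$ and for $i=4$. Hence there is a center in $\{3,4\}$ and a center in $\{1,2\}$. No two centers are consecutive, so these must be $3$ and $2$. But $2$ and $3$ are consecutive, a contradiction.
\end{proof}

\begin{cor}
Any set of at most seven orthogonal bipartite product states, in any local dimensions, is distinguishable by a separable measurement. The number seven cannot be increased.
\end{cor}

\begin{proof}
Apply Lemma~\ref{seven} and Corollary~\ref{apex} to $G_A$. For sharpness, Bandyopadhyay, Cosentino, Johnston, Russo, Watrous and Yu \cite{bcjrwy} showed that Feng's unextendible product basis of eight states in $\C^4\ot\C^4$ \cite{feng} cannot be distinguished by any separable measurement.
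\end{proof}

Because Theorem~\ref{completion} holds for subspaces, it also reaches some multipartite sets.

\begin{cor}\label{multi}
Given orthonormal product states in $\mathcal H_1\ot\cdots\ot\mathcal H_m$, $m\ge2$, color each pair of states by a party on which they are orthogonal. If no triangle has three different colors and the graph of each color is weakly chordal, then the states extend to an orthonormal basis of fully product states.
\end{cor}

\begin{proof}
We use induction on the number of states, the case of one state being trivial. Gallai's theorem \cite{gallai,gs} applies to any edge coloring of a complete graph on at least two vertices with no three-colored triangle. It gives a partition into at least two parts such that the edges between any two parts have a single color, and at most two colors occur between parts in total. Say these colors lie in $\{1,2\}$.

Let $A_p$ and $B_p$ be the spans of the first and second components of the states in part $p$. Join two parts when the color between them is $2$. The resulting graph $G$ is isomorphic to an induced subgraph of the graph of color $2$, and $(A_p,B_p)$ is a $G$-system. By Theorem~\ref{completion}, $\mathcal H_1\ot\mathcal H_2$ is the orthogonal sum of the $A_p\ot B_p$ and further product subspaces. Tensor this decomposition with the remaining parties. By induction, each part can be completed inside $A_p\ot B_p\ot\mathcal H_3\ot\cdots\ot\mathcal H_m$, and the other summands have product bases.
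\end{proof}

\section{LOCC and Neighborhoods in Weakly Chordal Graphs}

The basis measurement supplied by Theorem~\ref{main} need not be an LOCC measurement. Each individual cut can nevertheless be made by LOCC, by part (c) of Lemma~\ref{split}.

\begin{lem}\label{query}
Let $G$ be weakly chordal, and suppose Alice and Bob share one copy of an unknown member $\psi_v$ of a $G$-set. With finitely many local projective measurements and classical communication, they can perform either of the following tasks with certainty.
\begin{enumerate}
\item[(a)] For a given vertex $x$, decide which of $\{x\}$, $N(x)$ and $V\setminus N[x]$ contains $v$.
\item[(b)] For a given connected set $K$, decide whether $v\in N[K]$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the pair $(Y,S)=(V\setminus N[x],N(x))$ is admissible by Lemma~\ref{admissible}. In case (b), apply Lemma~\ref{touch} to the singletons and $K$. It shows that $G$ stays weakly chordal when a vertex with neighborhood $N[K]$ is added. Lemma~\ref{admissible} for this vertex shows that $(Y,S)=(V\setminus N[K],N[K])$ is admissible in $G$.

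Alice measures $\{A_Y,A_Y^\perp\}$ and Bob measures $\{B_S,B_S^\perp\}$. The outcome $A_Y^\perp$ excludes $Y$, and the outcome $B_S^\perp$ excludes $S$. If they obtain $A_Y$ and $B_S$, they continue with the measurement \eqref{decomp}.

A summand $C_i\ot B_{T_i}$ is orthogonal to $\psi_y$ for every $y\in Y$. This holds on Bob's side if $y$ is complete to $T_i$, and on Alice's side otherwise. By symmetry, each $A_{Z_j}\ot D_j$ is orthogonal to $\psi_s$ for every $s\in S$. So every outcome excludes $Y$ or $S$, which proves (b). In case (a), the outcome $(A_Y^\perp,B_S^\perp)$ occurs exactly when $v=x$.
\end{proof}

These tests allow a search that uses few copies. For $n$ arbitrary orthogonal states, $n-1$ copies suffice \cite{wshv}. For bipartite product states this was improved to $\lceil n/4\rceil$ \cite{shu} and then to $o(n)$ \cite{guoli}. In our setting, a logarithmic bound with an unspecified constant could also be read from the linear-size complete or anticomplete pairs found by Bonamy, Bousquet and Thomass\'e \cite{bbt}. Lemma~\ref{query}, together with the standard device of growing a connected set, gives a small explicit constant.

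\begin{thm}\label{copies}
If $G$ is weakly chordal with $n$ vertices, then every $G$-set can be distinguished by LOCC from $\lceil\log_{3/2}n\rceil$ copies. The copies are measured one at a time, using finitely many local projective measurements.
\end{thm}

\begin{proof}
It suffices to show that one copy reduces $m\ge2$ candidates to at most $2m/3$. Replace $G$ by the subgraph induced on the candidates. Call $x$ \emph{low} if $|N[x]|<m/3$, and \emph{high} if $|V\setminus N(x)|<m/3$. If some $x$ is neither, all three sets in Lemma~\ref{query}(a) have size at most $2m/3$, and we are done. Otherwise, by symmetry, we may assume that the set $L$ of low vertices has at least $m/2$ elements.

Suppose some connected $K\subseteq L$ has $|N[K]|\ge m/3$, and choose $K$ minimal. It is not a singleton. If $u$ is a non-cut vertex of $K$, then
\[
|N[K]|\le|N[K\setminus\{u\}]|+|N[u]|<2m/3 .
\]
So either answer in Lemma~\ref{query}(b) leaves at most $2m/3$ candidates.

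In the remaining case, every component $K$ of the subgraph induced on $L$ has $|N[K]|<m/3$. The spaces $A_K$ are mutually orthogonal, and Alice measures them together with $A_L^\perp$. The outcome $A_K$ leaves only $N[K]$. The outcome $A_L^\perp$ leaves only $V\setminus L$, which has at most $m/2$ elements.
\end{proof}

\subsection{Examples}

We close by placing these results relative to single-copy LOCC.

\begin{exa}
An unextendible product basis cannot be distinguished by finitely many rounds of LOCC \cite{upb}. By Lemma~\ref{cycle}, every graph in the class $\mathcal G$ of \cite{kknpp} is therefore weakly chordal.

The containment is strict. The bull is a triangle with pendant edges at two of its vertices, and it is weakly chordal. The graph of the nine domino states in Example~\ref{dominoex} is a blow-up of the bull, yet these states are not distinguishable by LOCC \cite{domino}. So Theorem~\ref{completion} covers graphs outside $\mathcal G$, and one copy would not suffice in Theorem~\ref{copies}.
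\end{exa}

\begin{exa}
The graphs $B_d$ on $4d-3$ vertices in \cite[Section 4.1]{kmnp} are also blow-ups of the bull. They were introduced there as obstructions to one-way LOCC in both directions. Nevertheless every $B_d$-set, in any local dimensions, is completable. It can be distinguished by a separable measurement on one copy, and by LOCC on $\lceil\log_{3/2}(4d-3)\rceil$ copies.
\end{exa}

\section{Conclusions and Future Work}

Split graphs are matched with product measurements \cite{kknpp}, and chordal graphs with one-way LOCC \cite{kmnp}. Theorem~\ref{main} matches weakly chordal graphs with completion to a product basis and, once vertices may be duplicated, with separable measurements. Long holes and long antiholes are the only graph obstructions to either property.

Several problems are left open here. We have not characterized the graphs that guarantee separable distinguishability without blow-ups; Corollary~\ref{apex} shows that they form a strictly larger class. Our results also do not determine $\mathcal G$. We do not know whether the number of copies in Theorem~\ref{copies} must grow with $n$. Finally, it would be interesting to extend Corollary~\ref{multi} to a characterization that allows three-colored triangles.

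\end{document}
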